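\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\X{\mathbb{X}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\so{\mathfrak{so}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-positive curvature on codimension two complements]{Non-positive curvature on codimension two complements in hyperbolic products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finite-volume quotient $M$ of $\H^m\times\H^n$ and a compact totally geodesic submanifold $S$ modeled on $\H^{m-1}\times\H^{n-1}$. Cho, Lafont, Miller and Minemyer proved that $M\setminus S$, and the covers of $M$ branched over $S$, are almost non-positively curved. They asked whether these manifolds carry metrics of non-positive curvature. We show that the answer is yes for every reducible $M$ and every $S$, but no in general. If $M$ is irreducible and $\dim M>4$, then in every sufficiently deep finite cover the complement of any one component of the preimage of $S$ has no complete non-positively curved metric. The same obstruction applies to the associated orbifolds, and to branched covers whenever they exist.
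\end{abstract}

\maketitle

\section{Introduction}

A totally geodesic submanifold of codimension two in a locally symmetric manifold can be deleted, or it can be used as a branching locus. One would like to know when these two operations preserve non-positive curvature.

In this paper a \emph{pair} $(M,S)$ consists of a finite-volume manifold $M=\Gamma\backslash\X$, where $\X=\H^m\times\H^n$ and $m,n\ge2$, and a non-empty compact embedded submanifold $S$. Each component of the preimage $\tilde S\subset\X$ is required to be a product $P\times Q$ of two hyperplanes. We call $M$ \emph{reducible} if it is finitely covered by a product of hyperbolic manifolds, and \emph{irreducible} otherwise. Put $N=M\setminus S$. For $d\ge2$, let $M_d$ be the orbifold with underlying space $M$ and cyclic isotropy of order $d$ along $S$. Let $X_d$ be any finite branched cover of $M$ with local degree $d$ at all points over $S$ and no other branching. The following problem is posed by Cho--Lafont--Miller--Minemyer \cite{CLMM}.

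\vskip 10pt
\noindent{\bf Key Problem:} Is there a complete finite-volume metric of non-positive sectional curvature on $N$? Is there one on $X_d$?
\vskip 10pt

In rank one such metrics go back to Gromov--Thurston \cite{GT} for branched covers. For complements they were constructed by Belegradek \cite{Be1,Be2} and Minemyer \cite{Mi}. In higher rank there are obstructions. Stadler \cite{St}, solving a problem of Gromov, used patterns of flats to rule out smooth non-positively curved metrics on covers of the square of a surface branched over the diagonal. A different obstruction to smoothing locally CAT(0) metrics is due to Davis--Januszkiewicz--Lafont \cite{DJL}.

For the pairs above, the main theorem of \cite{CLMM} gives metrics on $N$ and $X_d$ with curvature at most $\e$, for any $\e>0$, and with volume bounded independently of $\e$. The value $\e=0$ was known to be attainable when $M$ is a product and $S$ is connected, or more generally when the components of $S$ have disjoint projections to each factor. This is due to Fornari--Schroeder \cite{FS} for $X_d$ and to \cite{CLMM} for $N$.

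\subsection*{Irreducible case}
Our main result answers the first question negatively. In particular, $\e$ cannot be replaced by $0$ in \cite[Theorem 1.1]{CLMM}.

\begin{theorem}\label{thm:irr}
Let $(M,S)$ be a pair with $M$ irreducible and $\dim M>4$. There is a finite cover $M_0\to M$ with the following property. Let $S_0\subset M_0$ be any component of the preimage of $S$, let $M'\to M_0$ be any finite cover, and let $S'\subset M'$ be any non-empty union of components of the preimage of $S_0$. Then
\begin{enumerate}
\item $M'\setminus S'$ has no complete Riemannian metric of non-positive curvature, of finite or infinite volume;
\item for every $d\ge2$, neither the orbifold $M'_d$ nor any branched cover $X_d$ of the pair $(M',S')$ has such a metric.
\end{enumerate}
\end{theorem}

For every $m=n\ge3$ there are infinitely many commensurability classes of irreducible pairs \cite[Section 2]{CLMM}. Theorem \ref{thm:arith} below is a more precise version, which applies at all but finitely many congruence levels.

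The proof uses three auxiliary codimension two submanifolds that avoid $S'$. In any non-positively curved metric they can be made totally geodesic and locally symmetric. Their intersections then bound the dimension of the union of the axes of a certain isometry. The meridians of $S'$ make the centralizer of this isometry too large to act properly on a set of that dimension.

\subsection*{Reducible case}
Here we obtain $\e=0$ with no further hypothesis on $M$ or $S$. Recall that a metric is \emph{$A$-regular} if its curvature tensor and each covariant derivative of that tensor are bounded.

\begin{theorem}\label{thm:red}
Let $(M,S)$ be a pair with $M$ reducible, and let $\xi>0$. Then
\begin{enumerate}
\item $N$ has a complete, $A$-regular, non-positively curved metric of volume less than $\Vol(M)+\xi$;
\item every $X_d$ has a complete non-positively curved metric of volume less than $\deg(X_d\to M)\Vol(M)+\xi$.
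\end{enumerate}
\end{theorem}

The difficulty, pointed out in \cite{CLMM}, is that the projections of different components of $S$ may cross. We overcome it by flattening hyperbolic space along a whole arrangement of hyperplanes, with no restriction on the angles or multiplicities of the crossings.

\subsection*{Consequences and remaining cases}
Together, the two theorems show that the Key Problem detects reducibility.

\begin{cor}
Let $(M,S)$ be a pair with $\dim M>4$. Then $M$ is reducible if and only if, for every finite cover $M'$ and every component $S'$ of the preimage of $S$, the manifold $M'\setminus S'$ has a complete non-positively curved metric.
\end{cor}

The almost non-positively curved metrics of \cite{CLMM} are obtained by a modification near $S$. No such modification can reach $\e=0$, for any pair. Call the set $\{(x,y):\dist(x,P)\le\eta,\ \dist(y,Q)\le\eta\}$ the \emph{$\eta$-box} of $P\times Q$.

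\begin{proposition}\label{prop:local}
Let $(M,S)$ be any pair. Suppose that the $\eta$-boxes of the components of $\tilde S$ are disjoint, and let $0<\eta'<\eta$. Then no complete non-positively curved metric on $N$ or $X_d$ agrees with the locally symmetric metric over the complement of the $\eta'$-boxes.
\end{proposition}

These results do not classify all pairs. We do not decide the Key Problem for irreducible pairs of dimension four, or for an arbitrary irreducible pair without passing to a cover. Also, while the complements and orbifolds in Theorem \ref{thm:irr} always exist, we do not know whether these orbifolds have finite manifold covers $X_d$.

\subsection*{Layout of the paper}
Section \ref{sec:arith} describes irreducible pairs arithmetically and constructs the auxiliary submanifolds. Section \ref{sec:rigid} proves that they are rigid. Theorem \ref{thm:irr} and Proposition \ref{prop:local} are proved in Section \ref{sec:proof}. Section \ref{sec:red}, which is independent of the others, proves Theorem \ref{thm:red}.

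\section{Irreducible lattices and congruence covers}\label{sec:arith}

We use the basic theory of arithmetic groups as in \cite{Bor}, together with the Borel density theorem.

\subsection{Pairs defined by quadratic forms}\label{sec:forms}
Let $K$ be a totally real field with two distinguished real places $\sigma_1,\sigma_2$, and let $m\ge3$. Let $(V,q)$ be a quadratic space over $K$ which has signature $(m,1)$ at $\sigma_1,\sigma_2$ and is positive definite at the other real places. Write $q(z)=\la z,z\ra$. Let $\H_i$ be the hyperbolic space of negative lines in $V\otimes_{\sigma_i}\R$, and put $\X=\H_1\times\H_2$. A vector $z\in V$ with $q(z)$ totally positive has orthogonal hyperplanes $P_z\subset\H_1$ and $Q_z\subset\H_2$. We set
\[H_z=P_z\times Q_z.\]
Fix an $\mathcal O_K$-lattice $L\subset V$ and a vector $e\in L$ such that $q(e)$ is totally positive and $e^\perp$ is anisotropic. By Godement's criterion, the last condition says that the stabilizer of $H_e$ in $\SO(L)$ acts cocompactly on $H_e$.

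The next lemma is of a familiar kind; we include a proof for completeness.

\begin{lemma}\label{lem:type}
Let $(M,S)$ be a pair with $M$ irreducible and $\dim M>4$, and let $P\times Q$ be a component of $\tilde S$. Then $m=n\ge3$, and there are data as above for which $\Gamma$ is commensurable with $\SO(L)$ and $P\times Q=H_e$.
\end{lemma}

\begin{proof}
By Margulis' arithmeticity theorem \cite[Ch.~IX]{Mar}, $\Gamma$ is commensurable with the integral points of an absolutely simple adjoint group $\mathbf A$ over a number field $K'$. Its Lie algebra $\mathfrak a$ becomes $\so(m,1)$ and $\so(n,1)$ at two archimedean places $\sigma_1,\sigma_2$, and is compact at the others. Let $\Delta\subset\mathbf A(K')$ be a finite index subgroup of the stabilizer of $P\times Q$. It projects injectively to both factors. If $m=2<n$, the first projection is virtually abelian and, by Borel density, the second is not. So $m,n\ge3$, and comparing dimensions gives $m=n$.

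We next find a totally real field $K\subset K'$ and a $K$-subalgebra $\mathfrak b\subset\mathfrak a$ such that $(\mathfrak a,\mathfrak b)\otimes_K\R$ is $(\so(m,1),\so(m-1,1))$ at $\sigma_1,\sigma_2$, with the subalgebras stabilizing $P$ and $Q$, and is compact at the other places. For $m\ge4$ take $K=K'$ and the Lie algebra of the Zariski closure of $\Delta$. For $m=3$ the group $\mathbf A$ is a form of $\mathrm{PGL}_2$ and $\sigma_1,\sigma_2$ are complex. Let $K$ be the invariant trace field of $\Delta$, and let $\mathfrak b$ be the trace zero part of its invariant quaternion algebra \cite[Ch.~3]{MaR}. This field is totally real, since $\Delta$ preserves $P$ and $Q$. The places $\sigma_1,\sigma_2$ differ on $K$ by Borel density in $\mathrm{PSL}_2(\R)^2$. Traces are unbounded exactly at these two places of $K'$, so $\sigma_i$ is the only place above $\sigma_i|_K$. This gives the required pair.

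Let $\mathfrak p$ be the orthogonal complement of $\mathfrak b$ for the Killing form of $\mathfrak a$ over $K$. For a rational multiple $\la\,,\ra$ of that form,
\[[[x,y],z]=\la x,z\ra y-\la y,z\ra x\qquad(x,y,z\in\mathfrak p),\]
as one checks at $\sigma_1$. Form the orthogonal sum $V=\mathfrak p\oplus Ke$ with $q(e)=1$. Since $\mathfrak b=[\mathfrak p,\mathfrak p]$ acts faithfully on $\mathfrak p$, the formula identifies $(\mathfrak a,\mathfrak b)$ with $(\so(V),\so(e^\perp))$. It also gives the required signatures. Commensurability follows because isogenies preserve arithmetic groups, and $e^\perp$ is anisotropic because $S$ is compact.
\end{proof}

\begin{theorem}\label{thm:arith}
Given $(V,q)$, $L$ and $e$, the following holds for every non-zero ideal $I\subset\mathcal O_K$ of sufficiently large norm. Let $\Gamma\le\SO(L)$ be torsion-free of finite index, and let $\Omega$ be a $\Gamma$-invariant set with
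\[e\in\Omega\subset\{\omega\in e+IL:\ q(\omega)=q(e)\}.\]
Then $M=\Gamma\backslash\X$ and $S=\Gamma\backslash\bigcup_{\omega\in\Omega}H_\omega$ form a pair, and none of $N$, $M_d$, $X_d$ has a complete non-positively curved Riemannian metric.
\end{theorem}

For example, $\Gamma$ may be the principal congruence subgroup of level $I$, with $\Omega=\Gamma e$. The proof is completed in Section \ref{sec:proof}.

\subsection{Three auxiliary submanifolds}\label{sec:config}
The choices in this subsection do not depend on $I$. Each is defined by non-empty open conditions at finitely many places, so it is possible by weak approximation.

Choose a plane $W\subset e^\perp$ which has signature $(1,1)$ at $\sigma_1$ and is positive definite at $\sigma_2$. Then $W^\perp$ is positive definite at $\sigma_1$ and has signature $(m-2,1)$ at $\sigma_2$. Thus $W$ determines a geodesic $a\subset\H_1$, and $W^\perp$ determines a subspace $B\cong\H^{m-2}$ of $\H_2$. Note that $a\subset P_e$, while $B$ crosses $Q_e$.

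By Hasse--Minkowski, $e^\perp$ is anisotropic at some place $\wp$, necessarily different from $\sigma_1,\sigma_2$. If $z$ is close to $e$ at $\wp$, then $q(z)/q(e)$ is a square in $K_\wp$, and Witt's theorem shows that $z^\perp$ is anisotropic. Choose in turn:
\begin{itemize}
\item $v\in W^\perp$, close to $e$ at $\wp$, with $\la v,e\ra^2>q(v)q(e)>0$ at $\sigma_2$;
\item $w=v+w_0$, where $w_0\in W$ is positive at $\sigma_1$ and small at $\sigma_2$ and $\wp$;
\item $v'\in W^\perp\setminus Kv$, very close to $v$ at $\sigma_2$ and $\wp$.
\end{itemize}
The planes $Kv+Kw$ and $Kv'+Kw$ are then positive definite at every real place. So $H_w$ meets $H_v$ and $H_{v'}$ transversally, in copies of $\H^{m-2}\times\H^{m-2}$. For each $z\in\{v,v',w\}$ the space $z^\perp$ is anisotropic, and
\begin{equation}\label{eq:far}
\la z,e\ra^2>q(z)q(e)\quad\text{at }\sigma_2.
\end{equation}
In particular $Q_z$ misses $Q_e$. The decisive property of these vectors is
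\begin{equation}\label{eq:tilt}
w\in W+Kv,\qquad w\notin W+Kv'.
\end{equation}

Let $x\in a$ be the point orthogonal to $w_0$. It lies in $P_v\cap P_{v'}\cap P_w$. Choose
\[y\in B\cap Q_v\subset Q_w,\qquad y'\in Q_w\cap Q_{v'},\qquad y''\in Q_{v'}\cap B.\]
Let $\triangle\subset\{x\}\times\H_2$ be the solid triangle with these vertices. Its sides lie in $H_w$, $H_{v'}$ and $a\times B$. The connected set $Q_w\cup Q_{v'}$ lies on one side of $Q_e$, so $\triangle$ misses $H_e$.

\subsection{Congruence conditions}
The following way of controlling intersections is in the spirit of Millson--Raghunathan \cite{MR}.

\begin{lemma}\label{lem:cong}
If $I$ has sufficiently large norm, then for all $\omega,\omega'\in\Omega$:
\begin{enumerate}
\item $H_\omega\cap H_{\omega'}=\emptyset$ unless $\omega=\omega'$;
\item $H_\omega$ misses $H_v\cup H_{v'}\cup H_w\cup\triangle$;
\item if $H_\omega$ meets $a\times B$, then $\omega\in W^\perp$.
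\end{enumerate}
\end{lemma}

\begin{proof}
Fix a fractional ideal $\mathfrak d$ and a bound. An element of $I\mathfrak d$ whose conjugates all satisfy that bound must vanish once $I$ has large norm. We apply this three times.

If $H_\omega$ meets $H_z$, then the span of $\omega$ and $z$ is positive definite at every real place. Hence $\la\omega,z\ra^2\le q(e)q(z)$ at every real place. For $z=\omega'$ this bounds $q(\omega-\omega')$, which therefore vanishes. Definiteness gives (1). For $z\in\{v,v',w\}$ it bounds $\la\omega-e,z\ra$. So $\la\omega,z\ra=\la e,z\ra$, contrary to \eqref{eq:far}. Only finitely many vectors $\omega\in L$ with $q(\omega)=q(e)$ have $H_\omega\cap\triangle\ne\emptyset$, since they are bounded at all real places. None equals $e$, so none lies in $e+IL$ when $I$ has large norm. This proves (2).

For (3), write $\omega=\alpha+\beta\in W\oplus W^\perp$. As $P_\omega$ meets $a$, we have $q(\alpha)\ge0$ at $\sigma_1$. As $Q_\omega$ meets $B$, we have $q(\beta)\ge0$ at $\sigma_2$. All the remaining signs are non-negative by definiteness. Thus $0\le q(\alpha)\le q(e)$ at every real place. Since $\alpha$ is the projection of $\omega-e\in IL$, we get $q(\alpha)=0$, and so $\alpha=0$.
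\end{proof}

The family $\{H_\omega\}$ is locally finite and has finitely many $\Gamma$-orbits. Each $\omega^\perp$ is isometric to $e^\perp$, so each stabilizer is cocompact. By (1), $(M,S)$ is a pair.

\section{Rigidity in codimension two}\label{sec:rigid}

\subsection{Universal covers and convex sets}\label{sec:cover}
For any pair, put $\X^\circ=\X\setminus\tilde S$. When studying $N$, let $Y=Y^\circ$ be the universal cover of $\X^\circ$. When studying $M_d$ or $X_d$, let $Y^\circ\to\X^\circ$ correspond to the normal closure of the $d$th powers of all meridians, and complete it to a branched cover $Y\to\X$. Denote the projection by $\varphi:Y\to\X$ and its deck group by $\mathcal K$. Linking numbers with the components of $\tilde S$, taken modulo $d$ in the second case, are homomorphisms on $\mathcal K$. They show that meridians have infinite order, respectively order $d$, and that meridians of different components are different elements of $\mathcal K$.

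The space $Y$ is a simply connected manifold. The group $\hat\Gamma$ of all lifts of elements of $\Gamma$ acts properly on $Y$ and freely on $Y^\circ$. Each of $N$, $M_d$, $X_d$ is the quotient of the appropriate $Y$ by a finite index subgroup $\Pi\le\hat\Gamma$.

Until the end of the proof of Theorem \ref{thm:arith}, we work with a pair satisfying Lemma \ref{lem:cong} and \emph{assume that $Y$ has a complete, $\Pi$-invariant metric $g$ of non-positive curvature}. We use two standard facts about such a Hadamard manifold.
\begin{enumerate}
\item[(F1)] The operator $R(\cdot,u)u$ is negative semi-definite. So $\la R(\zeta,u)u,\zeta\ra=0$ implies $R(\zeta,u)u=0$.
\item[(F2)] The relative interior of a non-empty convex set $C$ is a convex totally geodesic submanifold which is dense in $C$ \cite[Theorem 1.6]{CG}. For $p\in C$, let $T_pC$ be the span of $\exp_p^{-1}C$. Approximation by interior points shows that $T_pC$ has dimension $\dim C$ and is parallel along every segment in $C$.
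\end{enumerate}

\subsection{Totally geodesic representatives}
Let $z\in\{v,v',w\}$, and let $j_z:H_z\to Y^\circ$ be a lift of the inclusion $H_z\subset\X^\circ$. Each $\delta\in\Gamma$ preserving $H_z$ has a unique lift $\hat\delta$ with $\hat\delta j_z=j_z\delta$. Put $k=m-1$ and $G=\SO_0(k,1)$. Let $\Delta_z$ consist of those $\delta$ which fix $z$, lie in $G\times G$, and satisfy $\hat\delta\in\Pi$. This is a torsion-free cocompact lattice in $G\times G$, with dense projection to each factor. We let it act on $Y$ through $\delta\mapsto\hat\delta$. Write $h_1\oplus h_2$ for the metric of $H_z=\H^k\times\H^k$, and $T_1\oplus T_2$ for its tangent bundle.

\begin{proposition}\label{prop:rigid}
There is a $\Delta_z$-equivariant totally geodesic embedding $f_z:H_z\to Y$ with $f_z^*g=c_1h_1\oplus c_2h_2$ for some constants $c_1,c_2>0$.
\end{proposition}

Step 2 below is the Bochner method of geometric superrigidity \cite{JY,MSY}. Step 3 adapts the use of induced actions and evaluation maps in Monod \cite{Mo}. Since the factors have rank one, we give the argument in full; Step 4 uses the codimension.

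\begin{proof}
Write $\Delta=\Delta_z$.

\medskip\noindent\underline{\bf Step 1:} There is an equivariant harmonic map $f$.

\smallskip
The harmonic map heat flow $f_t$ starting at $j_z$ exists for all time, is uniformly Lipschitz, and subconverges to a harmonic map as long as it does not escape to infinity \cite{ES,Ha}.

Since $e^\perp$ is anisotropic, $V$ has Witt index at most one. So the cusps of $M$, if any, have disjoint horoball neighborhoods, associated with isotropic lines of $V$. Remove small such neighborhoods and a tubular neighborhood of $S$ from $M$. The preimage $Y_0\subset Y$ of what remains is $\Pi$-cocompact. If the connected $\Delta$-invariant set $f_t(H_z)$ missed $Y_0$, then $\Delta$ would preserve an isotropic line or a line $K\omega$ with $\omega\in\Omega$. This is impossible, since by Borel density its only invariant line is $Kz$.

Fix $o\in H_z$. It follows that there are $\pi_t\in\Pi$ for which $\pi_tf_t(o)$ stays in a compact set. For each $\delta$, the conjugates $\pi_t\hat\delta\pi_t^{-1}$ move these points a bounded distance. By properness and finite generation, the homomorphisms $\delta\mapsto\pi_t\hat\delta\pi_t^{-1}$ coincide along a sequence $t\to\infty$. A subsequence of $\pi_tf_t$ converges, and a translate of its limit is the required $f$.

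\medskip\noindent\underline{\bf Step 2:} The mixed derivatives of $f$ vanish.

\smallskip
Let $A_i$ be the restriction of $\nabla df$ to $T_i\times T_i$, and let $\tau_i$ be its trace. Take orthonormal frames $(\xi_i)$ of $T_1$ and $(\eta_j)$ of $T_2$. Two integrations by parts on $\Delta\backslash H_z$ give
\[\int\la\tau_1,\tau_2\ra=\int\sum_{i,j}\Big(|\nabla df(\xi_i,\eta_j)|^2-\la R(df\xi_i,df\eta_j)df\eta_j,df\xi_i\ra\Big).\]
The left side is $-\int|\tau_1|^2$, and the right side is non-negative. Using (F1), we obtain
\begin{equation}\label{eq:boch}
\tau_1=\tau_2=0,\qquad\nabla df(\xi,\eta)=0,\qquad R(df\eta,df\xi)df\xi=0
\end{equation}
for $\xi\in T_1$ and $\eta\in T_2$, and likewise with the factors exchanged.

Thus $f^*g|_{T_1}$ is independent of the second coordinate. It is a tensor on $\H^k$ invariant under a dense subgroup of $G$, so it equals $c_1h_1$. Similarly $f^*g|_{T_2}=c_2h_2$. The constants are positive because $f$ is proper. Also $\nabla_\eta A_1(\xi,\xi)=R(df\eta,df\xi)df\xi=0$. The same density argument now shows that the quadratic form $|A_1(\cdot)|^2$ on the bundle $\Sym^2_0T_1$ of trace-free symmetric tensors is $G$-invariant. The representation $\Sym_0^2\R^k$ of $\SO(k)$ is irreducible. Hence
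\begin{equation}\label{eq:alt}
\text{either $A_i=0$, or $A_i$ is injective on every fiber of $\Sym^2_0T_i$.}
\end{equation}

\medskip\noindent\underline{\bf Step 3:} For $s,s',t\in\H^k$ and $\eta\in T_2$ at $(s,t)$, we have
\begin{equation}\label{eq:orth}
\big\la df\eta,\ \exp_{f(s,t)}^{-1}f(s',t)\big\ra=0.
\end{equation}

Let $\mathcal H$ be the set of smooth $\Delta$-equivariant maps $\phi:G\times\H^k\to Y$ which are harmonic in the second variable. The group $G$ acts on $\mathcal H$ by right translation of the first variable. By \eqref{eq:boch}, $\mathcal H$ contains the maps $(b,t)\mapsto f(bs,t)$ for $s\in\H^k$.

The elements of $\mathcal H$ are the critical points of the energy $\int|d_2\phi|^2$ on the compact manifold $\Delta\backslash(G\times\H^k)$. Along a geodesic homotopy $\phi_r$, its second derivative is at least $2\int|\nabla_2\partial_r\phi_r|^2$. So all critical points are minima, $\mathcal H$ is closed under geodesic homotopies, and these homotopies satisfy $\nabla_2\partial_r\phi_r=0$. In particular the pointwise distance between two elements of $\mathcal H$ is independent of the second variable. By density it is constant.

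Evaluation at $(1,t)$ therefore identifies $\mathcal H$ with a convex set $C\subset Y$. The group $G$ acts continuously and isometrically on $C$, and $f(\cdot,t):\H^k\to C$ is $G$-equivariant. The vector field $\phi(1,t)\mapsto d_2\phi(\eta)$ is parallel along every segment of $C$. By (F2), its tangential part is the gradient of an affine function $\ell$ on $C$.

The affine functions modulo constants form a finite-dimensional space, on which $G$ preserves the Lipschitz norm. The connected, non-compact, simple group $G$ acts trivially on this space, and it has no non-trivial homomorphism to $\R$. So $\ell$ is $G$-invariant. The left side of \eqref{eq:orth} is $\ell(f(s',t))-\ell(f(s,t))$, which is zero.

\medskip\noindent\underline{\bf Step 4:} The map $f$ is totally geodesic.

\smallskip
Differentiating \eqref{eq:orth} gives $dfT_1\perp dfT_2$. So $f$ is an isometric immersion of $c_1h_1\oplus c_2h_2$, and $A_1,A_2$ take values in its normal bundle $\nu$, which has rank two. If $k\ge3$ then $\dim\Sym^2_0\R^k\ge5$, and \eqref{eq:alt} gives $A_1=A_2=0$.

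Suppose $k=2$ and, say, $A_1\neq0$. Then $\nu\cong\Sym_0^2T_1$. The Gauss equation on mixed planes gives $\la A_1(\xi,\xi),A_2(\eta,\eta)\ra=0$, so $A_2=0$. Thus $f$ embeds each $\{s\}\times\H^2$ totally geodesically. If $f(s',t)=f(s,t')$, then $\exp^{-1}_{f(s,t)}f(s',t)$ lies in $dfT_2$, and it vanishes by \eqref{eq:orth}. So $t=t'$. Then $s=s'$ as well, because a non-constant $G$-equivariant map defined on $\H^2$ is injective.

Hence $f$ and $j_z$ induce homotopic embeddings $\Delta\backslash H_z\to\Delta\backslash Y$ of oriented manifolds. The normal Euler class of an embedding is the pullback of the Poincar\'e dual of its fundamental class, so the two normal Euler classes agree. The normal bundle of $j_z$ is trivialized by the images of $z$ at $\sigma_1$ and $\sigma_2$. But the Euler class of $\Sym_0^2T_1$ is represented by a non-zero multiple of the area form of the first factor, and this is non-zero in real cohomology. This contradiction shows $\nabla df=0$. Finally, a totally geodesic immersion between Hadamard manifolds is an embedding.
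\end{proof}

\subsection{Persistence of intersections}

\begin{lemma}\label{lem:int}
Let $z\in\{v,v'\}$, and suppose that $j_z$ and $j_w$ agree on $F=H_z\cap H_w$. Then $f_z(H_z)\cap f_w(H_w)=f_z(F)$.
\end{lemma}

\begin{proof}
The group $\Delta=\Delta_z\cap\Delta_w$ acts cocompactly on $F$, and its two actions on $Y$ agree. For each $r$, the set
\[\{(p,p')\in H_z\times H_w:\ \dist(j_zp,j_wp')\le r\}\]
is compact modulo $\Delta$. Indeed, write $p=\delta p_0$ and $p'=\delta'p_0'$, with $\delta\in\Delta_z$, $\delta'\in\Delta_w$ and $p_0,p_0'$ in fixed compact sets. By properness, $\hat\delta^{-1}\hat\delta'$ takes finitely many values. Two pairs $(\delta,\delta')$ giving the same value differ by left multiplication by an element of $\Delta$.

The geodesic homotopy from $j_z\times j_w$ to $f_z\times f_w$ has tracks of bounded length. Regard it as a homotopy of maps
\[\Delta\backslash(H_z\times H_w)\longrightarrow\Delta\backslash(Y\times Y).\]
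The preimage of a closed metric neighborhood of the diagonal is then compact. At time $0$ the map is transverse to the diagonal, with preimage $\Delta\backslash F$. If it missed the diagonal at time $1$, transversality would make $\Delta\backslash F$ null-homologous modulo $2$ in $\Delta\backslash(H_z\times H_w)$. This is impossible, because that space retracts onto the closed manifold $\Delta\backslash F$.

So $f_z^{-1}(f_w(H_w))$ is a non-empty, complete, totally geodesic submanifold of $H_z$ on which $\Delta$ acts cocompactly. It is at finite Hausdorff distance from $F$, and hence parallel to $F$ \cite[II.2.12]{BH}. Both factors of $F$ have positive dimension. Therefore every non-zero normal vector to $F$ spans a negatively curved plane with some tangent vector, and $F$ has no parallel other than itself.
\end{proof}

\section{Proof of Theorem \ref{thm:irr}}\label{sec:proof}

\subsection{The obstruction}

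\begin{proof}[Proof of Theorem \ref{thm:arith}]
We derive a contradiction from the metric $g$ of Section \ref{sec:cover}. By Lemma \ref{lem:cong}(2), the triangle $\triangle$ lifts to $Y^\circ$. Choose $j_v$ and $j_w$ to agree with this lift at $(x,y)$, and choose $j_{v'}$ to agree with it at $(x,y')$. Then $j_w$ agrees with it at $(x,y')$, and $j_{v'}$ agrees with it at $(x,y'')$. The sets $H_z\cap H_w$ are connected, so Lemma \ref{lem:int} applies to both $v$ and $v'$.

The anisotropic torus $\SO(W)$ is non-compact at $\sigma_1$, so it contains an element $\gamma\in\Delta_v\cap\Delta_{v'}$ of infinite order. This element translates $\H_1$ along $a$ and rotates $\H_2$ non-trivially about $B$. Let $\Lambda=\Gamma\cap\SO(W^\perp)$. It fixes $a$ pointwise and acts cocompactly on $B$. So $\la\gamma\ra\times\Lambda$ acts freely and cocompactly on $a\times B$, which has dimension $m-1$.

Let $U$ be a metric neighborhood of $a\times B$, so thin that every $H_\omega$ meeting $U$ meets $a\times B$. Put $U^\circ=U\setminus\tilde S$. Embed $\gamma$ in a one-parameter group $\gamma^t$ which acts trivially on $W^\perp$ at $\sigma_1$ and $\sigma_2$. This flow commutes with $\Lambda$, and it preserves $U^\circ$ by Lemma \ref{lem:cong}(3).

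Lift the flow to the component $\hat U$ of $\varphi^{-1}(U^\circ)$ containing the lifted side $\{x\}\times[y,y'']$ of $\triangle$. Its time one map is the restriction of an element $\hat\gamma\in\hat\Gamma$. The flow lines through $(x,y)$ and $(x,y'')$ lie in $H_v$ and $H_{v'}$ respectively. So $\hat\gamma$ is the lift of $\gamma$ determined by $j_v$, and also the lift determined by $j_{v'}$. In particular $\hat\gamma\in\Pi$, and the geodesics
\[f_v(a\times\{y\})\qquad\text{and}\qquad f_{v'}(a\times\{y''\})\]
are axes of $\hat\gamma$. Let $\Min(\hat\gamma)$ be the union of all its axes, a closed convex set.

Let $\hat\Lambda\le\hat\Gamma$ consist of the elements which preserve $\hat U$ and lie over $\la\gamma\ra\times\Lambda$. They commute with the lifted flow, and hence with $\hat\gamma$.

\medskip\noindent\underline{\bf Claim 1:} The homomorphism $\hat\Lambda\to\la\gamma\ra\times\Lambda$ has infinite kernel and has a section.

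\smallskip
The kernel is the image of $\pi_1(U^\circ)$ in $\mathcal K$. The hyperplane $B\cap Q_e$ of $B$ has an infinite $\Lambda$-orbit, since $\Lambda$ is cocompact on $B$. So infinitely many components of $\tilde S$ meet $U$, and their meridians are distinct elements of the kernel.

To construct the section we push $\{x\}\times B$ off $\tilde S$. For $\omega\in\Omega\cap W^\perp$, let $\omega_1$ be its image at $\sigma_1$, viewed as a vector in $T_x\H_1$ normal to $P_\omega$. The corresponding hyperplanes $B\cap Q_\omega$ are disjoint by Lemma \ref{lem:cong}(1), and uniformly separated by cocompactness. Take a small bump function $\psi$ with small support and $\psi(0)>0$. Consider the $\Lambda$-equivariant map
\[B\longrightarrow U,\qquad b\longmapsto\Big(\exp_x\sum_{\omega\in\Omega\cap W^\perp}\psi\big(\dist(b,B\cap Q_\omega)\big)\,\omega_1,\ b\Big).\]
At most one summand is non-zero at any point. When $b\in Q_\omega$, the first coordinate is not in $P_\omega$. So the image lies in $U^\circ$. A lift of this map to $\hat U$ determines a homomorphic lift of $\Lambda$ to $\hat\Lambda$. Together with the central element $\hat\gamma$, this gives the section.

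\medskip\noindent\underline{\bf Claim 2:} $\dim\Min(\hat\gamma)\ge m$.

\smallskip
The group $\hat\Lambda\cap\Pi$ acts properly on the relative interior $C$ of $\Min(\hat\gamma)$, which is a contractible manifold. Let $\Theta$ be the intersection of $\Pi$ with the image of the section. It is the fundamental group of a closed aspherical $(m-1)$-manifold. So it acts freely on $C$, and $H_{m-1}(\Theta\backslash C;\Z/2)\neq0$. If $\dim C\le m-1$, this forces $\Theta\backslash C$ to be closed. Then $\Theta$ has finite index in $\hat\Lambda\cap\Pi$, and hence in $\hat\Lambda$. But $\Theta$ meets the infinite kernel of Claim 1 trivially, a contradiction.

\medskip\noindent\underline{\bf Claim 3:} $\dim\Min(\hat\gamma)\le m-1$.

\smallskip
Let $\mathcal P$ be the union of all geodesics parallel to the axes of $\hat\gamma$. It is a convex set which splits off these geodesics as a factor \cite[II.2.14]{BH}. It contains $\Min(\hat\gamma)$, $f_v(a\times Q_v)$ and $f_{v'}(a\times Q_{v'})$. By Lemma \ref{lem:int}, the points
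\[p=f_v(x,y),\qquad p'=f_{v'}(x,y')\]
both lie in $\mathcal P\cap f_w(H_w)$.

Let $E\subset T_pY$ be the image under $df_v$ of the orthogonal complement of $a$ in $T_xP_v$. Define $E'\subset T_{p'}Y$ in the same way, using $v'$. These complements are $(W+Kv)^\perp$ and $(W+Kv')^\perp$ at $\sigma_1$, so both have dimension $m-2$.

Let $u$ be the unit tangent at $p$ to $f_v(a\times\{y\})$. By the splitting of $\mathcal P$ and (F1), the operator $R(\cdot,u)u$ vanishes on $T_p\mathcal P$. By Proposition \ref{prop:rigid}, it equals $-1/c_1$ on $E$. So $E\perp T_p\mathcal P$. Likewise $E'\perp T_{p'}\mathcal P$.

By \eqref{eq:tilt} and Lemma \ref{lem:int}, $E$ is tangent to $f_w(H_w)$ and $E'$ is not. Parallel transport along $[p,p']$ preserves the tangent spaces of $f_w(H_w)$ and of $\mathcal P$. It therefore carries $E$ to an $(m-2)$-dimensional space which is normal to $\mathcal P$ and different from $E'$. Thus $\mathcal P$ has codimension at least $m-1$, that is,
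\[\dim\mathcal P\le m+1.\]

Finally, let $D\subset T_p\mathcal P$ be the image under $df_v$ of the plane normal to $B$ at $y$. This plane is $W$ at $\sigma_2$, so it is indeed tangent to $Q_v$. Compose $d\hat\gamma$ with parallel transport back along the axis through $p$. The resulting orthogonal map of $T_pY$ fixes $T_p\Min(\hat\gamma)$ pointwise and rotates $D$ non-trivially. Hence $T_p\Min(\hat\gamma)\perp D$, and $\dim\Min(\hat\gamma)\le\dim\mathcal P-2\le m-1$.

\medskip
Claims 2 and 3 are incompatible, so $g$ does not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Apply Lemma \ref{lem:type} to one lift of each component of $S$. For each of them, choose a torsion-free principal congruence subgroup whose level is large enough for Theorem \ref{thm:arith}. Let $\Gamma_0$ be a finite index normal subgroup of $\Gamma$ contained in all these groups, and put $M_0=\Gamma_0\backslash\X$. Given $(M',S')$, we may conjugate by an element of $\Gamma$ so that $H_e\subset\tilde S'\subset\Gamma_0H_e$ for one of the chosen lifts $H_e$. Now apply Theorem \ref{thm:arith} to $\pi_1(M')$ and $\Omega=\{\omega\in\Gamma_0e: H_\omega\subset\tilde S'\}$.
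\end{proof}

\subsection{Modifications supported near $S$}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Suppose such a metric exists, and lift it to the space $Y$ of Section \ref{sec:cover}. Fix a component $P\times Q$ of $\tilde S$. Let $[y_-,y_+]$ be a segment of length $2\eta$ which meets $Q$ orthogonally at its midpoint. Fix $x_0\in P$ and a continuous lift $p(x)\in Y$ of $(x,y_-)$, for $x$ near $x_0$. Let $\zeta(x)$ be the lift at $p(x)$ of the unit vector pointing towards $(x,y_+)$.

For $x\notin P$, choose a geodesic through $x$ which is orthogonal to the shortest path from $x$ to $P$. Along it $\sinh\dist(\cdot,P)=\sinh\dist(x,P)\cosh t$. Let $\alpha$ be its segment within distance $\eta$ of $P$. The rectangle $\alpha\times[y_-,y_+]$ misses $\tilde S$, so it has a lift through $p(x)$.

The metric is unchanged near the boundary of this lift. That boundary is therefore a geodesic quadrilateral with four right angles, and it bounds a flat rectangle in $Y$ \cite[II.2.11]{BH}. The inward normal of the flat rectangle is parallel along the side through $p(x)$, so at $p(x)$ it equals $\zeta(x)$. Hence $\exp_{p(x)}(2\eta\,\zeta(x))$ is the endpoint of the lift of $\{x\}\times[y_-,y_+]$ starting at $p(x)$.

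The point $\exp_{p(x)}(2\eta\,\zeta(x))$ depends continuously on $x$ at $x_0$. However, as $x$ tends to $x_0$ from the two sides of $P$, the endpoints of the lifts have limits which differ by a meridian. These limits are distinct, a contradiction.
\end{proof}

\section{The case of reducible lattices}\label{sec:red}

\subsection{Flattening along an arrangement}
Convex spacelike hypersurfaces of Minkowski space with product regions over disjoint hyperplanes appear in the work of Mess \cite{Me}; see Bonsante \cite{Bon} for higher dimensions. We construct smooth ones for an arbitrary pattern of crossings. Let $h$ denote the hyperbolic metric.

\begin{proposition}\label{prop:flat}
Let $\mathcal A$ be a family of hyperplanes in $\H^m$ which is invariant under a discrete group of isometries, with finitely many orbits and with cocompact stabilizers. For every $\e>0$ there is a smooth non-positively curved metric $g$ on $\H^m$, invariant under all isometries preserving $\mathcal A$, such that
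\begin{enumerate}
\item $(\cosh\e)^{-2}h\le g\le(\cosh\e)^2h$, and $g=h$ outside the $\e$-neighborhood of $\bigcup\mathcal A$;
\item each $P\in\mathcal A$ has a neighborhood isometric to $(P,g|_P)\times(-t_0,t_0)$, with $P$ corresponding to $P\times\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the set of non-empty intersections of members of $\mathcal A$, including $\H^m$ itself. It is locally finite. There are $r_*>0$ and $C\ge1$ such that, for $P\in\mathcal A$, $x\in P$ and $Z\in\mathcal Z$ with $\dist(x,Z)\le r_*$,
\begin{equation}\label{eq:angle}
Z\cap P\neq\emptyset\qquad\text{and}\qquad\dist(x,Z\cap P)\le C\dist(x,Z).
\end{equation}
Indeed, by cocompactness we need only consider finitely many $P$ and $Z$, with $x$ in a compact set. For these the assertion is linear algebra.

For $s>0$, put $r_0=0$ and $r_{k+1}=(C+2)(r_k+s)$. Choose $s$ so small that $R=r_m+s<\min(r_*,\e)$.

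View $\H^m$ as the unit hyperboloid in the open future cone $\mathcal C\subset\R^{m,1}$. For $Z\in\mathcal Z$ of codimension $k$, let $p_Z$ be the orthogonal projection of $p\in\mathcal C$ to the linear span of $Z$. Writing $p=\rho x$ with $\rho>0$ and $x\in\H^m$, define
\[u_Z(p)=\frac{\sqrt{-\la p_Z,p_Z\ra}}{\cosh r_k}=\rho\,\frac{\cosh\dist(x,Z)}{\cosh r_k}.\]
This function is smooth, and it is concave by the reverse triangle inequality. Choose a smooth convex function $\chi$ which vanishes on $[\cosh s,\infty)$, has $\chi'<0$ elsewhere, and satisfies $\chi(1)=1$. Set
\[\Phi=\sum_{Z\in\mathcal Z}\chi(u_Z),\qquad\Sigma=\{p\in\mathcal C:\Phi(p)=1\}.\]
The sum is locally finite, so $\Phi$ is smooth and convex. Along each ray, $\Phi\ge1$ at $\rho=1$, and $\Phi$ has negative derivative until it reaches $0$. Thus $\Sigma=\{\rho(x)x\}$ is a smooth radial graph over $\H^m$. Let $g$ be its induced metric, transported to $\H^m$. It has the stated invariance.

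Call $Z$ \emph{active} at $p=\rho x\in\Sigma$ if $u_Z(p)\le\cosh s$. Some $Z$ is active at each point, and $u_{Z'}\ge1$ on $\Sigma$ for every $Z'$. So an active $Z$ satisfies
\begin{equation}\label{eq:active}
u_Z(p)\le\cosh s\cdot u_{Z'}(p)\qquad\text{for all }Z'\in\mathcal Z.
\end{equation}
If $Z$ has codimension $k$, taking $Z'=\H^m$ gives $\dist(x,Z)\le r_k+s\le R$. We also have $1\le\rho\le\cosh R$.

The gradient of $\Phi$ at $p$ is a non-zero, non-negative combination of the vectors $p_Z$ with $Z$ active. Their directions are the nearest points of these $Z$ to $x$. So the unit normal of $\Sigma$ is a point of $\H^m$ within distance $R$ of $x$. It follows that $\Sigma$ is spacelike and that $|d\log\rho|\le\tanh R$. Since $g=\rho^2(h-(d\log\rho)^2)$, we get the inequalities in (1). At distance more than $R$ from $\bigcup\mathcal A$, only $\H^m$ is active, and $\rho=1$. This proves (1).

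As $\Phi$ is convex, the second fundamental form $\mathrm{II}$ of $\Sigma$ is semi-definite. By the Gauss equation in Minkowski space, the curvature of the plane spanned by orthonormal vectors $\zeta,\zeta'$ is
\[\mathrm{II}(\zeta,\zeta')^2-\mathrm{II}(\zeta,\zeta)\,\mathrm{II}(\zeta',\zeta')\le0.\]

For (2), we claim that if $x\in P$ then every active $Z$ is contained in $P$. Otherwise, by \eqref{eq:angle}, $Z'=Z\cap P$ is non-empty, has codimension $k+1$, and satisfies $\dist(x,Z')\le C(r_k+s)$. Then \eqref{eq:active} gives
\[\cosh r_{k+1}\le\cosh r_k\cdot\cosh s\cdot\cosh\big(C(r_k+s)\big)\le\cosh\big((C+1)(r_k+s)\big),\]
contrary to the definition of $r_{k+1}$.

Let $\mathbf n\in\R^{m,1}$ be a unit normal to the span of $P$. By the claim, only terms with $Z\subset P$ contribute to $\Phi$ near $\Sigma\cap\mathbf n^\perp$. These terms are invariant under translation along $\mathbf n$. By cocompactness there is $t_0>0$ such that $(p,t)\mapsto p+t\mathbf n$ maps $(\Sigma\cap\mathbf n^\perp)\times(-t_0,t_0)$ into $\Sigma$. This map is an isometry onto an open set, which proves (2).
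\end{proof}

\subsection{Cusps and branched covers}
Once the metric is flat transverse to $S$, we finish as in \cite{FS} and \cite{CLMM}.

\begin{proof}[Proof of Theorem \ref{thm:red}]
Let $\Gamma_1\times\Gamma_2$ be a finite index product subgroup of $\Gamma$. Let $\mathcal A_1$ and $\mathcal A_2$ be the families of first and second factors of the components of $\tilde S$. Since $S$ is compact, $\mathcal A_i$ has finitely many $\Gamma_i$-orbits and cocompact stabilizers. Apply Proposition \ref{prop:flat} to both families, with the same $C$, $s$ and $\chi$, to get metrics $g_1$ and $g_2$. Every element of $\Gamma$ either preserves the two families or exchanges them. So $g_1\oplus g_2$ descends to a complete non-positively curved metric on $M$. Its volume tends to $\Vol(M)$ as $\e\to0$.

For small $\eta$, the $\eta$-neighborhood of $S$ in this metric is locally the product of $S$ with a Euclidean disc, with transition maps in $\mathrm O(2)$. We replace the punctured disc, or its $d$-fold branched cover, by the surface
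\[\eta^2\big(dr^2+f(r)^2d\theta^2\big),\qquad\theta\in\R/2\pi\Z.\]
Here $f$ is a smooth convex function obtained by rounding the corner of
\[\max\{\exp(r)/10,\ r\}\ \text{ on }(-\infty,1],\qquad\text{or}\qquad\max\{r+\tfrac14,\ d\cdot r\}\ \text{ on }[-\tfrac14,1].\]
The first surface has a complete cusp. The second closes up smoothly at $r=-\frac14$. Near $r=1$ they agree with the disc and with its $d$-fold cover respectively. Both are $\mathrm O(2)$-invariant, have curvature $-f''/(\eta^2f)\le0$, and have area $O(\eta^2)$.

This gives complete non-positively curved metrics on $N$ and $X_d$. The volume bounds follow by choosing first $\e$ and then $\eta$ small. Finally, each $g_i$ is hyperbolic outside a $\Gamma_i$-cocompact set, $S$ is compact, and the cusp surface has constant curvature outside a compact set. Hence the metric on $N$ is $A$-regular.
\end{proof}

\end{document}
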